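\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\arabic*)}

\renewcommand{\phi}{\varphi}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\pa}{\partial}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\Par}{\mathcal{P}}

\begin{document}

\title[A short proof of the Nie--Seppi theorem]{A short proof of the Nie--Seppi theorem on affine deformations of convex cones}
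\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nie and Seppi determined the regular domains in affine $3$-space that are invariant under an affine deformation of the holonomy group of a finite-volume convex projective surface, and foliated each of them by surfaces of constant affine Gaussian curvature. Their argument rests on a theory of Monge--Amp\`ere equations with semicontinuous boundary values, developed in a separate paper. We give a short proof of the whole result which needs only the classical theory, with continuous boundary values. The proof also shows that the curvature of the leaves, raised to the power $-1/3$, is a concave function on the domain.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Mess \cite{Mess} showed that a cocompact Fuchsian group, after translation parts are added to its elements, still acts properly on a convex domain in Minkowski space. Barbot, B\'eguin and Zeghib \cite{BBZ} foliated this domain by surfaces of constant Gaussian curvature. Nie and Seppi \cite{NS23} extended both results in two directions: the light cone is replaced by the cone of a convex projective surface, and the surface may have cusps. The purpose of this paper is to give a short proof of their theorem.

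\subsection*{Invariant regular domains and their foliations}
Let $C\subset\R^3$ be an open convex cone containing no line, and let $\Aut(C)$ be its stabilizer in $\SL(3,\R)$. A torsion-free discrete group $\Gamma<\Aut(C)$ \emph{quasi-divides} $C$ if the surface $S:=\P(C)/\Gamma$ has finite Hilbert volume. A cocycle $\tau\in Z^1(\Gamma,\R^3)$ defines a group $\Gamma_\tau$ of transformations $X\mapsto AX+\tau(A)$, $A\in\Gamma$, of the affine space $\A^3$. We call $A$ \emph{parabolic} if it is unipotent with a single Jordan block. The cocycle is \emph{admissible} if, for each parabolic $A\in\Gamma$, the vector $\tau(A)$ lies in the invariant plane $\ker(A-I)^2$.

A plane is \emph{$C$-null} if it is parallel to a supporting plane of $C$. A \emph{$C$-null half-space} is a closed half-space which is bounded by such a plane and contains a translate of $C$. A \emph{$C$-regular domain} is the interior of an intersection of $C$-null half-spaces, other than $\emptyset$ and $\A^3$. It is \emph{generated} by a set $E$ if the intersection can be taken over all the $C$-null half-spaces containing $E$.

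Let $\Sigma_C\subset C$ be the Cheng--Yau affine sphere (see \S\ref{subsec_ck}). As in \cite{NS22}, an \emph{affine $(C,k)$-surface} is a smooth, locally strongly convex surface with constant affine Gaussian curvature $k>0$, whose affine normals lie in a dilate of $\Sigma_C$. It is \emph{complete} if it is the whole boundary of a convex domain.

The following statement gathers Theorems A and B and Corollary C of \cite{NS23}.

\begin{thmx}[Nie--Seppi]\label{thm_main}
Suppose that $\Gamma$ quasi-divides $C$ and that $\P(C)$ is not a triangle. Let $n\geq0$ be the number of punctures of $S$, and let $\tau\in Z^1(\Gamma,\R^3)$.
\begin{enumerate}
\item\label{main1} The group $\Gamma_\tau$ preserves some $C$-regular domain if and only if $\tau$ is admissible. If so, there is exactly one continuous equivariant map $f$ from $\pa\P(C)$ to the space of $C$-null planes. Removing all the planes $f(x)$ from $\A^3$ leaves two connected components, an invariant $C$-regular domain $D^+$ and an invariant $(-C)$-regular domain $D^-$.
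\item\label{main2} For admissible $\tau$, the invariant $C$-regular domains form a family $(D_\mu)_{\mu\in\R^n_{\geq0}}$ with $D_0=D^+$, and $D_\mu\subset D_{\mu'}$ if and only if $\mu_j\geq\mu_j'$ for all $j$. In particular, $D^+$ is the only one when $S$ is closed.
\item\label{main3} Let $D$ be an invariant $C$-regular domain. For each $k>0$, exactly one complete affine $(C,k)$-surface $\Sigma_k$ generates $D$. It is invariant, contained in $D$ and asymptotic to $\pa D$. These surfaces foliate $D$, and the function $K:D\to\R$ equal to $\log k$ on $\Sigma_k$ is convex.
\item\label{main4} The action of $\Gamma_\tau$ on such a domain $D$ is free and properly discontinuous, and there is a homeomorphism $D/\Gamma_\tau\to S\times\R$ taking $\Sigma_k/\Gamma_\tau$ to $S\times\{\log k\}$.
\end{enumerate}
\end{thmx}

Here ``asymptotic'' means that the Euclidean distance from $X\in\Sigma_k$ to $\pa D$ tends to $0$ as $X\to\infty$. We obtain the convexity of $K$ from the stronger fact that $e^{-K/3}$ is concave.

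\begin{remark*}
The triangle is excluded implicitly in \cite{NS23}, where the proof uses the strict convexity of $\P(C)$. The exclusion is necessary. If $C$ is an octant, $\Gamma$ is diagonal and $\tau=0$, then the three coordinate half-spaces containing $C$ are invariant $C$-regular domains, and their boundaries give three constant equivariant maps.
\end{remark*}

Besides \cite{Mess,BBZ}, earlier cases of the theorem are due to Labourie \cite{Labourie}, for closed $S$, and to Brunswic \cite{Brunswic}, for the light cone. For compact quotients in any dimension, the maximal invariant domain is studied by Choi \cite{Choi} and Ablondi \cite{Abl25}, and an associated Minkowski problem by Ablondi \cite{Abl26}. We know of no proof of the full statement other than that of \cite{NS23}.

\subsection*{Comparison with the original proof}
Parts \ref{main3} and \ref{main4} amount to solving a Monge--Amp\`ere equation whose boundary values are discontinuous on a dense set as soon as $\mu\neq0$. For this, \cite{NS23} relies on the main analytic theorem of \cite{NS22}, and on the criteria proved there for a surface to be complete, to be asymptotic to $\pa D$, and to belong to a convex foliation \cite[Thm.\ A$'$, 5.2, 5.13 and 5.15]{NS22}. We replace all of these by three short arguments. Let $h$ and $w$ be the support functions of $D$ and $\Sigma_C$, and put $\lambda=k^{-1/3}$.
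\begin{itemize}
\item Translates of $\lambda\Sigma_C$ have continuous support functions. Comparing with them shows that \emph{every} solution lies between $h+\lambda w$ and $h$. The difference of two solutions therefore tends to zero at the boundary, and uniqueness follows from the second derivative test. No comparison principle for discontinuous data, such as \cite[Prop.\ 3.11]{BSS}, is needed.
\item One estimate, on the area of the gradient image of a sector, gives completeness at parabolic and non-parabolic boundary points alike.
\item The solution $u_\lambda$ is concave in $\lambda$. The leaves are then the slices of the zero set of one concave function, $(X,\lambda)\mapsto\min(u_\lambda-X)$. This gives the foliation and the convexity of $K$ together.
\end{itemize}
Apart from textbook convex analysis and affine differential geometry, we quote three results, all of which the original proof also depends on: the Cheng--Yau theorem (Theorem \ref{thm_cy}), the classical theory of the planar Monge--Amp\`ere equation (Theorem \ref{thm_ma}), and the structure of finite-volume convex projective surfaces (Theorem \ref{thm_qd}).

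Several ideas are taken from earlier work. The barrier $h+\lambda w$ describes a level set of the cosmological time; such barriers are used in \cite{BBZ,BS,NS22}. Concavity of the solutions, in the variable $\log k$, is from \cite{NS22}. The consequence of the area estimate that we use at parabolic points is known from \cite[\S 8.2]{NS22}, and Nie \cite{Nie} generalizes it by a blow-up argument based on the same scaling. From \cite{NS23} we keep the construction of equivariant convex functions by gluing and adding a multiple of $w$, the comparison with $w$ away from the cusps, and the appeal to invariance of domain. In particular, \S\ref{subsec_boundary} is a condensed form of \cite[\S\S 5.1--5.2]{NS23}.

\subsection*{Organization of the paper}
Section \ref{sec_support} sets up support functions. Section \ref{sec_ma} contains the three arguments above and involves no group. Section \ref{sec_group} classifies the boundary values of equivariant convex functions, and Section \ref{sec_proof} proves Theorem \ref{thm_main}.

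\section{Support functions and affine $(C,k)$-surfaces}\label{sec_support}
In this section, we describe regular domains and affine $(C,k)$-surfaces by convex functions on a planar domain. The material is standard, and we include the proofs since they are short.

\subsection{Points as affine functions}
Choose unimodular coordinates in which $(0,0,1)\in C$. For $x\in\R^2$, put $\hat x=(x,-1)$. We identify each point $X\in\A^3=\R^3$ with the affine function $X(x):=X\cdot\hat x$ on $\R^2$. Adding a constant to $X$ thus translates the point vertically. The set
$$
\Omega:=\{x\in\R^2\mid X(x)<0\text{ for all }X\in\overline C\setminus\{0\}\}
$$
is a bounded convex domain, and $\Omega\times\{-1\}$ is a section of $-C^*$, where $C^*$ is the dual cone. The $C$-null half-spaces are the sets $\{X\mid X(p)\leq c\}$ with $(p,c)\in\pa\Omega\times\R$.

An element $A\in\Aut(C)$ acts on $-C^*$ by its inverse transpose $A^*$, hence projectively on $\Ob$. We write the latter action as $x\mapsto A.x$. Functions on $\Omega$, $\pa\Omega$ or $\Ob$ are extended to the corresponding cones by $u(t\hat x)=tu(x)$, $t>0$, which preserves convexity. Then $g=(A,b)\in\Aut(C)\ltimes\R^3$ acts on functions by
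\begin{equation}\label{eqn_action}
(g.u)(A^*\xi)=u(\xi)+b\cdot A^*\xi .
\end{equation}
On affine functions, this is the given action on $\A^3$. It preserves inequalities, smoothness, semicontinuity and local convexity. The difference of two functions transforms by the linear part $A$ alone.

A convex function $u:\Omega\to\R$ has a unique lower semicontinuous convex extension $\Ob\to\R\cup\{+\infty\}$. For $p\in\pa\Omega$ and any $x\in\Omega$, it is given by
\begin{equation}\label{eqn_radial}
u(p)=\lim_{s\to0^+}u(x_s),\qquad x_s:=p+s(x-p)
\end{equation}
(see \cite[Thm.\ 7.5 and Cor.\ 7.5.1]{Rock}). Boundary values of convex functions are always meant in this sense.

\subsection{Regular domains}
The \emph{support function} of a nonempty set $E\subset\A^3$ is $h_E:=\sup_{X\in E}X$, restricted to $\Ob$. It is convex and lower semicontinuous, and $h_{gE}=g.h_E$. For a lower semicontinuous $\psi:\pa\Omega\to\R\cup\{+\infty\}$, put
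$$
D(\psi):=\{X\in\A^3\mid X<\psi\text{ on }\pa\Omega\}.
$$
Since $\pa\Omega$ is compact, this set is nonempty and is the interior of $\{X\mid X\leq\psi\text{ on }\pa\Omega\}$. So it is $C$-regular unless $\psi\equiv+\infty$. The domain generated by $E$ is $D(h_E|_{\pa\Omega})$.

\begin{lemma}\label{lem_regular}
Let $D$ be a $C$-regular domain with support function $h$.
\begin{enumerate}
\item We have $D=D(h|_{\pa\Omega})$. If $X<h$ (resp.\ $X\leq h$) on $\pa\Omega$, then the same holds on $\Ob$.
\item A nonempty set $E$ generates $D$ if and only if $h_E=h$ on $\pa\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
A $C$-regular domain generates itself. This gives $D=D(h|_{\pa\Omega})$ and the ``if'' part of (2). If $X<h$ on $\pa\Omega$, then $X+\epsilon\in D$ for some $\epsilon>0$, so $X<h$ on $\Ob$. If $X\leq h$ on $\pa\Omega$, apply this to $X-\epsilon$. Finally, if $D=D(h_E|_{\pa\Omega})$, then $h\leq h_E$ on $\pa\Omega$, while $E\subset\overline D$ gives $h_E\leq h$.
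\end{proof}

\subsection{Affine $(C,k)$-surfaces}\label{subsec_ck}
For a smooth function $u$, let
$$
L_u(x):=\big(\D u(x),\,x\cdot\D u(x)-u(x)\big)\in\A^3
$$
be the affine function tangent to $u$ at $x$. By \eqref{eqn_action}, we have
\begin{equation}\label{eqn_L}
L_{g.u}(A.x)=gL_u(x).
\end{equation}
The map $L_u$ is an immersion exactly where $\D^2u$ is invertible. If $\D^2u>0$ on $\Omega$, then $L_u$ is a diffeomorphism onto the graph of the Legendre transform of $u$ over $\D u(\Omega)$. This surface is locally strongly convex, its support function is $u$, and its tangent plane at $L_u(x)$ is $\{X\mid X(x)=u(x)\}$.

\begin{theorem}[Cheng--Yau \cite{CY77,CY86}; see also \cite{Loftin}]\label{thm_cy}
There is a unique convex function $w\in\C^0(\Ob)\cap\C^\infty(\Omega)$ with $\det\D^2w=w^{-4}$ in $\Omega$ and $w=0$ on $\pa\Omega$. It is negative in $\Omega$ and fixed by $\Aut(C)$. The surface $\Sigma_C:=L_w(\Omega)$ is the hyperbolic affine sphere in $C$ asymptotic to $\pa C$, and projects homeomorphically onto $\P(C)$.
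\end{theorem}

For $\lambda>0$, a \emph{$\lambda$-solution} will mean a smooth convex function satisfying
\begin{equation}\label{eqn_ma}
\det\D^2u=\lambda^2w^{-4}.
\end{equation}
Its domain is $\Omega$ unless otherwise stated. The geometric meaning of this equation goes back to Li, Simon and Chen \cite{LSC}.

\begin{lemma}\label{lem_ck}
Let $k=\lambda^{-3}$.
\begin{enumerate}
\item If $u$ is smooth and $\D^2u>0$ on $\Omega$, then $L_u(\Omega)$ is an affine $(C,k)$-surface if and only if $u$ is a $\lambda$-solution. Hence $\Aut(C)\ltimes\R^3$ preserves the set of $\lambda$-solutions.
\item If the support function $u$ of a complete affine $(C,k)$-surface $\Sigma$ is finite on $\Omega$, then $u$ is a $\lambda$-solution and $\Sigma=L_u(\Omega)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The graph of a strongly convex function $v$ has affine conormal $\nu=(\det\D^2v)^{-1/4}(-\D v,1)$. The affine normal $N$ is determined by $\nu\cdot N=1$ and $d\nu\cdot N=0$. Its differential is an endomorphism of the tangent plane, whose determinant is the affine Gaussian curvature (see \cite{NoSa}). For the surface $L_u(\Omega)$, these formulas read
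$$
\nu=\frac{\hat x}{\omega},\qquad N=L_\omega,\qquad \det dN=\frac{\det\D^2\omega}{\det\D^2u},\qquad\text{where }\omega:=-(\det\D^2u)^{-1/4}.
$$
If $u$ is a $\lambda$-solution, then $\omega=\lambda^{-1/2}w$, so $N$ lies in $\lambda^{-1/2}\Sigma_C$ and the curvature is $\lambda^{-3}$.

Conversely, consider any affine $(C,k)$-surface, with normals in $c\Sigma_C$. Since $dN$ is invertible, its tangent plane at each point is parallel to that of $c\Sigma_C$ at the corresponding normal. For $L_u(\Omega)$, this means $L_\omega=cL_w$, so $\omega=cw$. Thus $u$ is a $c^{-2}$-solution, and $c^{-2}=\lambda$ by the computation above. The last assertion follows from \eqref{eqn_L}.

(2) At $X\in\Sigma$, write $N=cL_w(x)$ with $x=G(X)\in\Omega$. As we just saw, the tangent plane at $X$ is a level set of $Y\mapsto Y(x)$. Since $N$ points to the convex side and $N\cdot\hat x=cw(x)<0$, the point $X$ maximizes $Y(x)$ over $Y\in\Sigma$. The Gauss map $G$ is a local diffeomorphism by strong convexity, and it is injective because $\Sigma$ contains no segment. It is also surjective. Indeed, for $x\in\Omega$, any sequence of affine functions $X_i\leq u$ with $X_i(x)\to u(x)$ is bounded, so the supremum defining $u(x)$ is attained on $\Sigma$. Hence $u(x)=G^{-1}(x)\cdot\hat x$ is smooth and $L_u=G^{-1}$ is an immersion. Now apply (1).
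\end{proof}

\section{The Monge--Amp\`ere equation in a regular domain}\label{sec_ma}
In this section, $D$ is any $C$-regular domain whose support function $h$ is finite on $\Ob$. We solve \eqref{eqn_ma} with the boundary values of $h$, estimate the solutions near the boundary, and assemble them into a foliation.

\subsection{Classical tools}
We use the comparison principle only in its most elementary form.

\begin{lemma}\label{lem_comp}
Let $u,v$ be smooth convex functions on a bounded convex domain $U$. If $\det\D^2u\leq\det\D^2v$ and $\liminf_{x\to\pa U}(u-v)(x)\geq0$, then $u\geq v$.
\end{lemma}
\begin{proof}
Otherwise $u-v-\epsilon|x|^2$ has an interior minimum for small $\epsilon>0$. At that point $\D^2u\geq\D^2v+2\epsilon I$, so $\det\D^2u>\det\D^2v$.
\end{proof}

\begin{theorem}\label{thm_ma}
Let $U\subset\R^2$ be a bounded strictly convex domain, and let $\rho$ be a smooth positive function on a neighborhood of $\overline U$.
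\begin{enumerate}
\item Every continuous function on $\pa U$ extends to a convex solution $u\in\C^0(\overline U)\cap\C^\infty(U)$ of $\det\D^2u=\rho$.
\item A real-valued pointwise limit of smooth convex solutions in $U$ is a smooth convex solution.
\end{enumerate}
\end{theorem}
This combines the existence and stability of Alexandrov solutions \cite[Thm.\ 1.6.2 and Lemma 1.2.3]{Gut} with the fact that, in dimension two, they are strictly convex and hence smooth \cite[Thm.\ 2.19 and 3.10]{Fig}.

\subsection{Existence, uniqueness and concavity}
\begin{proposition}\label{prop_solve}
For each $\lambda>0$, there is a unique $\lambda$-solution $u_\lambda$ equal to $h$ on $\pa\Omega$. It satisfies $L_{u_\lambda}(\Omega)\subset D$ and
\begin{equation}\label{eqn_squeeze}
h+\lambda w\leq u_\lambda<h\quad\text{in }\Omega.
\end{equation}
For each $x\in\Omega$, the function $\lambda\mapsto u_\lambda(x)$ is concave and decreases strictly from $h(x)$ to $-\infty$.
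\end{proposition}
\begin{proof}
\emph{Uniqueness.} Let $u$ be any $\lambda$-solution equal to $h$ on $\pa\Omega$, and let $x\in\Omega$. By strict convexity, $L_u(x)<u=h$ on $\pa\Omega$. So Lemma \ref{lem_regular} gives $L_u(x)\in D$ and $u(x)<h(x)$.

For any $X\in D$, the function $X+\lambda w$ is a $\lambda$-solution which is continuous on $\Ob$. Hence $u-X-\lambda w$ is lower semicontinuous on $\Ob$, and it is positive on $\pa\Omega$. Lemma \ref{lem_comp} gives $u\geq X+\lambda w$. Taking the supremum over $X\in D$, we see that $u$ satisfies \eqref{eqn_squeeze}. Two such solutions thus differ by at most $\lambda|w|$, which tends to $0$ at $\pa\Omega$. By Lemma \ref{lem_comp}, they are equal.

\emph{Existence.} Exhaust $\Omega$ by the strictly convex domains $U_i=\{w<-1/i\}$, $i$ large. As $h$ is continuous inside $\Omega$, Theorem \ref{thm_ma} gives a $\lambda$-solution $v_i$ on $U_i$ equal to $h$ on $\pa U_i$. Comparing with $X+\lambda w$ as before, we get $v_i\geq h+\lambda w$.

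We also have $v_i\leq h$. Indeed, suppose $v_i(x)>h(x)$ and put $X=L_{v_i}(x)$. The convex function $h-X$ is negative at $x$ and nonnegative on $\pa U_i$. It is therefore nonnegative on $\pa\Omega$, which contradicts Lemma \ref{lem_regular}.

In particular $v_{i+1}\leq v_i$ on $\pa U_i$, hence on $U_i$. By Theorem \ref{thm_ma}, the $v_i$ decrease to a $\lambda$-solution on $\Omega$ lying between $h+\lambda w$ and $h$. It equals $h$ on $\pa\Omega$ by \eqref{eqn_radial}.

\emph{Concavity.} Let $\lambda=(1-t)\alpha+t\beta$ and $v=(1-t)u_\alpha+tu_\beta$, where $0\leq t\leq1$. Since $\sqrt{\det}$ is concave on positive definite $2\times2$ matrices, $\det\D^2v\geq\lambda^2w^{-4}$. Also $|u_\lambda-v|\leq\lambda|w|$ by \eqref{eqn_squeeze}. So Lemma \ref{lem_comp} gives $u_\lambda\geq v$. Finally, the concave function $\lambda\mapsto u_\lambda(x)-h(x)$ is negative and tends to $0$ as $\lambda\to0$, so it decreases strictly to $-\infty$.
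\end{proof}

\subsection{An area estimate}
We say that $u_\lambda$ has \emph{finite slope} at $p\in\pa\Omega$ if some affine function $X\leq u_\lambda$ satisfies $X(p)=u_\lambda(p)$.

\begin{lemma}\label{lem_area}
Suppose that $u_\lambda$ has finite slope at $p\in\pa\Omega$. Fix $x\in\Omega$ and put $x_s=p+s(x-p)$. Then, as $s\to0^+$,
$$
h(x_s)-u_\lambda(x_s)=O(s)\qquad\text{and}\qquad s=o\big(w(x_s)^2\big).
$$
\end{lemma}
\begin{proof}
With $X$ as in the definition, put $u=u_\lambda-X$. Then $0\leq u\leq h-X$, and $h-X$ vanishes at $p$. Choose a disk $B(x,2r)$ with closure in $\Omega$, and let $M$ bound $h-X$ on it. By convexity,
$$
0\leq u\leq h-X\leq Ms\quad\text{on }B(x_s,2rs),\qquad 0<s\leq1.
$$
This gives the first estimate. Since $u$ is convex, it also gives $|\D u|\leq M/r$ on $B_s:=B(x_s,rs)$, hence on the sector $V=\bigcup_{0<s\leq1}B_s$. As $\D u$ is injective,
$$
\lambda^2\int_Vw^{-4}=\int_V\det\D^2u=\operatorname{area}\big(\D u(V)\big)<\infty.
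$$
It follows that $\int_{B_s}w^{-4}\to0$. On the other hand, $|w|$ is concave and nonnegative, and $B_s$ is symmetric about $x_s$, so $|w|\leq2|w(x_s)|$ on $B_s$. Therefore $\int_{B_s}w^{-4}\geq\pi r^2s^2/(16\,w(x_s)^4)$, which gives the second estimate.
\end{proof}

\subsection{The foliation}
\begin{proposition}\label{prop_foliation}
Suppose that no $u_\lambda$ has finite slope at any point of $\pa\Omega$. Then $L_{u_\lambda}(\Omega)$ is the unique complete affine $(C,\lambda^{-3})$-surface generating $D$, and it is asymptotic to $\pa D$. The map
$$
\Phi:\Omega\times(0,\infty)\to D,\qquad\Phi(x,\lambda)=L_{u_\lambda}(x)
$$
is a homeomorphism, and the second component $T:D\to(0,\infty)$ of $\Phi^{-1}$ is concave.
\end{proposition}
\begin{proof}
Consider the function
$$
m(X,\lambda):=\min_{\Ob}\,(u_\lambda-X)
$$
on $\A^3\times(0,\infty)$. The minimum exists by lower semicontinuity, and $m$ is concave by Proposition \ref{prop_solve}. We have $m(X,\lambda)=0$ exactly when $X$ touches $u_\lambda$ from below, which by hypothesis can only happen inside $\Omega$. Thus
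$$
L_{u_\lambda}(\Omega)=\{X\mid m(X,\lambda)=0\}.
$$
Since $m(X+c,\lambda)=m(X,\lambda)-c$ for constants $c$, this is the boundary of the convex domain $\{m(\cdot,\lambda)>0\}$. By Lemmas \ref{lem_ck} and \ref{lem_regular}, it is a complete affine $(C,\lambda^{-3})$-surface generating $D$. Conversely, the support function of any such surface equals $h$ on $\pa\Omega$, so it is finite on $\Omega$ by convexity. By Lemma \ref{lem_ck} and Proposition \ref{prop_solve}, the surface is $L_{u_\lambda}(\Omega)$.

If we add the constant $h(x)-u_\lambda(x)$ to the point $L_{u_\lambda}(x)\in D$, we leave $D$, by Lemma \ref{lem_regular}. So \eqref{eqn_squeeze} shows that $L_{u_\lambda}(x)$ is within distance $\lambda|w(x)|$ of $\pa D$. When $L_{u_\lambda}(x)\to\infty$, we have $x\to\pa\Omega$, and this distance tends to $0$.

Now fix $X\in D$. The concave function $m(X,\cdot)$ is positive for small $\lambda$, by \eqref{eqn_squeeze} and because $\min_{\Ob}(h-X)>0$. It tends to $-\infty$ as $\lambda\to\infty$. So it has exactly one zero $T(X)$, and $\Phi$ is bijective. Moreover, the set
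$$
\{(X,\lambda)\in D\times(0,\infty)\mid\lambda\leq T(X)\}=\{(X,\lambda)\in D\times(0,\infty)\mid m(X,\lambda)\geq0\}
$$
is convex, so $T$ is concave.

Finally, $u_\lambda(x)$ is continuous in $\lambda$. When differentiable convex functions converge pointwise to a differentiable one, the functions and their gradients converge locally uniformly \cite[Thm.\ 10.8 and 25.7]{Rock}. Hence $\Phi$ is continuous, and it is a homeomorphism by invariance of domain.
\end{proof}

\section{Equivariant convex functions}\label{sec_group}
In this section, we bring in the group. Let $C$, $\Gamma$ and $\tau$ be as in Theorem \ref{thm_main}. A function is called \emph{equivariant} if it is fixed by $\Gamma_\tau$ under the action \eqref{eqn_action}.

\subsection{Quasi-divisible cones}\label{subsec_qd}
By Theorem \ref{thm_cy} and \eqref{eqn_L}, the map $L_w$ induces a homeomorphism $\Omega\to\P(C)$ commuting with $\Gamma$. So $\Gamma$ acts freely and properly discontinuously on $\Omega$, and we identify $\Omega/\Gamma$ with $S$. Marquis \cite{Marquis} proved that this dual projective surface also has finite volume. We need the following facts about it, for which we refer to \cite{Benoist} in the closed case and to \cite{Marquis} in general (see also \cite{BH,CLT}).

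\begin{theorem}[Benoist, Marquis]\label{thm_qd}
The action of $\Gamma$ on $\Ob$ has the following properties.
\begin{enumerate}
\item\label{qd1} The curve $\pa\Omega$ is strictly convex and $\C^1$. Hence taking tangent lines gives a homeomorphism $\pa\P(C)\cong\pa\Omega$ commuting with $\Gamma$.
\item\label{qd2} All orbits in $\pa\Omega$ are dense. Some $A\in\Gamma$ has two fixed points $p^\pm\in\pa\Omega$ such that $A^i.p\to p^+$ as $i\to+\infty$ for all $p\in\pa\Omega\setminus\{p^-\}$, and the eigenvalue of $A^*$ at $p^+$ is greater than $1$.
\item\label{qd3} The set $\Par\subset\pa\Omega$ of fixed points of parabolic elements consists of $n$ orbits $\Gamma.p_1,\dots,\Gamma.p_n$, and the stabilizer of $p_j$ is generated by a parabolic element $A_j$. There is a $\Gamma$-invariant family of disjoint open ellipses $H_p\subset\Omega$, $p\in\Par$, with $\overline{H_p}\cap\pa\Omega=\{p\}$, which project to neighborhoods of the $n$ punctures of $S$. The ellipses can be shrunk so that these neighborhoods become arbitrarily small.
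\end{enumerate}
\end{theorem}

We call $\Omega\setminus\bigcup_pH_p$ the \emph{thick part}. Its quotient by $\Gamma$ is compact. We will use two observations.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} If $p\in\pa\Omega\setminus\Par$ and $x\in\Omega$, then $x_s=p+s(x-p)$ lies in the thick part for arbitrarily small $s>0$. Otherwise, by connectedness, the end of the segment would lie in a single $H_q$, forcing $p=q$.
\item\label{T2} If $u$ and $u'$ are continuous equivariant functions on $\Omega$, then $(u-u')/|w|$ descends to a continuous function on $S$, by \eqref{eqn_action}. So it attains a maximum and a minimum on the thick part.
\end{enumerate}

\subsection{Parabolic elements}
The next lemma uses the conics preserved by a parabolic element, as in \cite[Prop.\ 3.6]{BH} and \cite[\S 4]{NS23}.

\begin{lemma}\label{lem_parabolic}
Let $A\in\Gamma$ be parabolic, with fixed point $p\in\pa\Omega$.
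\begin{enumerate}
\item There is a smooth convex function $F$ on $\Omega$, fixed by $A$, with $F(p)=-1$.
\item We have $w(x)^2=O(|x-p|)$ on $\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose linear coordinates $(\xi_1,\xi_2,\xi_3)$ in which $\hat p=(1,0,0)$ and
$$
A^*\xi=\big(\xi_1+\xi_2+\tfrac12\xi_3,\ \xi_2+\xi_3,\ \xi_3\big).
$$
Since $i^{-2}(A^*)^i\xi\to\frac12\xi_3\hat p$, we have $\xi_3\geq0$, and therefore $\xi_3>0$, on the open cone $-C^*$. The function $F=\xi_2^2/(2\xi_3)-\xi_1$ is smooth, convex, homogeneous and $A^*$-invariant on $\{\xi_3>0\}$. Moreover, $F(x_s)=sF(x)-(1-s)\to-1$.

(2) By strict convexity, $\xi_3>0$ on the arc $\pa\Omega\setminus\{p\}$. The element $A$ acts on this arc without fixed points, hence cocompactly, and preserves $F/\xi_3$. So $F\leq c\,\xi_3$ on the arc for some $c$, and then on $\Omega$ by convexity. As $\Omega$ is bounded, we get $\xi_2^2+\xi_3^2=O(\xi_3)$ on $\Omega$. Now $(\xi_2,\xi_3)$ restrict to affine coordinates on $\R^2\times\{-1\}$ centered at $p$. Hence $|x-p|^2\leq c'\xi_3(\hat x)$ on $\Omega$, which says that $\Omega$ lies in a round disk $B(o,R)$ with $p$ on its boundary.

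The convex function $w_0=-R^{-1/3}(R^2-|x-o|^2)^{1/2}$ satisfies $\det\D^2w_0=w_0^{-4}$, and $w_0\leq w$ on $\pa\Omega$. At an interior maximum of $w_0-w$ we have $\D^2w_0\leq\D^2w$, so $w_0^{-4}\leq w^{-4}$, that is, $w_0\leq w$. Thus $w_0\leq w\leq0$ on $\Ob$, and $w^2\leq w_0^2=O(|x-p|)$.
\end{proof}

The necessity of admissibility can be read off a single orbit.

\begin{lemma}\label{lem_necessary}
If $\Gamma_\tau$ preserves a $C$-regular domain $D$, then the support function $h$ of $D$ is finite on $\Omega$ and $\tau$ is admissible.
\end{lemma}
\begin{proof}
The function $h$ is equivariant and is finite at some point of $\pa\Omega$. So it is finite on a dense subset of $\pa\Omega$, hence on $\Omega$ by convexity. Let $g=(A,\tau(A))$ with $A=I+J$ parabolic. Take $X\in D$ and put $Y=gX-X=JX+\tau(A)$. Then
$$
g^iX=X+iY+\tbinom i2JY+\tbinom i3J^2Y\qquad\text{for all }i\in\mathbb Z.
$$
For $x\in\Omega$, the polynomial $i\mapsto(g^iX)(x)$ is bounded above on $\mathbb Z$ by $h(x)$, so it has no cubic term. Hence $J^2\tau(A)=J^2Y=0$.
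\end{proof}

\subsection{Boundary values}\label{subsec_boundary}
Let $\phi:\pa\Omega\to\R$ be equivariant and let $\mu\in\R_{\geq0}^n$. We denote by $\phi_\mu$ the equivariant function which equals $\phi$ off $\Par$ and $\phi(p_j)-\mu_j$ at $p_j$. Explicitly, $(\phi-\phi_\mu)(A^*\hat p_j)=\mu_j$ for all $A\in\Gamma$, which is consistent because $A_j^*\hat p_j=\hat p_j$.

\begin{proposition}\label{prop_boundary}
If $\tau$ is admissible, there is a continuous equivariant function $\phi:\pa\Omega\to\R$ such that the boundary values of the equivariant convex functions $\Omega\to\R$ are exactly the functions $\phi_\mu$, $\mu\in\R^n_{\geq0}$.
\end{proposition}
\begin{proof}
Since $\ker(A_j-I)^2$ is the image of $A_j-I$, the transformation $(A_j,\tau(A_j))$ fixes a point $X_j\in\A^3$. Given $\mu$, it also fixes the convex function $X_j+\mu_jF_j$, where $F_j$ is provided by Lemma \ref{lem_parabolic}. The restrictions of these functions to the $H_{p_j}$ extend to an equivariant function on $\bigcup_pH_p$.

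Equivariant functions exist over any small disk in $S$, and convex combinations of them with $\Gamma$-invariant coefficients are again equivariant. So a partition of unity on $S$ gives a smooth equivariant function $v_\mu$ on $\Omega$ which, after the ellipses are shrunk, equals $X_j+\mu_jF_j$ on $H_{p_j}$.

The thick part is the $\Gamma$-orbit of a compact set, on which $\D^2(v_\mu+Mw)>0$ for large $M$. The equivariant function $v_\mu+Mw$ is then locally convex near the thick part and on every $H_p$. It is therefore convex, and by \eqref{eqn_radial},
\begin{equation}\label{eqn_cusp}
(v_\mu+Mw)(p_j)=X_j(p_j)-\mu_j.
\end{equation}

For $\mu=0$, the function $v_0$ is affine on each $H_p$, so the same argument shows that $v_0-Mw$ is concave for large $M$. The boundary values of the two convex functions $Mw\pm v_0$ are lower semicontinuous, and their sum is $0$ by \eqref{eqn_radial}. Hence both are finite and continuous. Let $\phi$ be the boundary value of $v_0+Mw$. It is equivariant, and $\phi(p_j)=X_j(p_j)$.

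Now let $u:\Omega\to\R$ be any equivariant convex function. By \ref{T2}, we have $u-(v_0+Mw)=O(|w|)$ on the thick part. So $u=\phi$ on $\pa\Omega\setminus\Par$, by \ref{T1} and \eqref{eqn_radial}. As $\Par$ is countable, lower semicontinuity gives $u\leq\phi$ on $\Par$. Thus $u|_{\pa\Omega}=\phi_\mu$ with $\mu_j=\phi(p_j)-u(p_j)\geq0$. By \eqref{eqn_cusp}, every $\mu$ occurs.
\end{proof}

\section{Proof of the main theorem}\label{sec_proof}
In this section, we combine the preceding results to prove Theorem \ref{thm_main}. By Lemma \ref{lem_necessary}, there is no invariant $C$-regular domain unless $\tau$ is admissible. So assume that it is, and let $\phi$ be given by Proposition \ref{prop_boundary}.

\subsection{The invariant domains}
\begin{proof}[Proof of Parts \ref{main1} and \ref{main2}]
Identify $\pa\P(C)$ with $\pa\Omega$ by Theorem \ref{thm_qd}\,\ref{qd1}, and put
$$
f(p):=\{X\mid X(p)=\phi(p)\}.
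$$
This map is continuous and equivariant. A point $X$ lies on none of these planes exactly when $X-\phi$ has no zero on the circle $\pa\Omega$. So the complement of the planes is the disjoint union of
$$
D^+=\{X\mid X<\phi\text{ on }\pa\Omega\}\quad\text{and}\quad D^-=\{X\mid X>\phi\text{ on }\pa\Omega\}.
$$
These are invariant convex domains, respectively $C$-regular and $(-C)$-regular.

Any continuous equivariant map has the form $p\mapsto\{X\mid X(\sigma(p))=\psi(p)\}$, where $\sigma:\pa\Omega\to\pa\Omega$ and $\psi:\pa\Omega\to\R$ are continuous and $\sigma$ commutes with $\Gamma$. Take $A$ and $p^\pm$ from Theorem \ref{thm_qd}\,\ref{qd2}. The image of $\sigma$ is invariant, hence dense, so some $p\neq p^-$ has $\sigma(p)\neq p^-$. Then $\sigma(p^+)=\lim A^i.\sigma(p)=p^+$. As the orbit of $p^+$ is dense, $\sigma$ is the identity. It follows that $\psi$ is equivariant, so the homogeneous function $\psi-\phi$ is fixed by $\Gamma$. It vanishes at $p^+$, because $A^*$ multiplies $\hat p^+$ by a factor greater than $1$. By density again, $\psi=\phi$. This proves \ref{main1}.

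By Lemma \ref{lem_necessary}, Proposition \ref{prop_boundary} and Lemma \ref{lem_regular}, every invariant $C$-regular domain is one of the sets $D_\mu:=D(\phi_\mu)$. Conversely, $\phi_\mu$ is the boundary value of an equivariant convex function, which is the support function of its set of affine minorants. So $D_\mu$ is the invariant $C$-regular domain generated by that set, and its support function equals $\phi_\mu$ on $\pa\Omega$ by Lemma \ref{lem_regular}. Hence $D_\mu\subset D_{\mu'}$ if and only if $\phi_\mu\leq\phi_{\mu'}$, that is, $\mu_j\geq\mu'_j$ for all $j$. This proves \ref{main2}.
\end{proof}

\subsection{The foliation and the quotient}
\begin{proof}[Proof of Parts \ref{main3} and \ref{main4}]
The support function $h$ of $D=D_\mu$ is equivariant and finite on $\Ob$, so Section \ref{sec_ma} applies. The solutions $u_\lambda$ are equivariant, by Lemma \ref{lem_ck} and their uniqueness.

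Suppose that some $u_\lambda$ has finite slope at $p\in\pa\Omega$. Lemma \ref{lem_area} gives
$$
s=o\big(w(x_s)^2\big)\qquad\text{and}\qquad(h-u_\lambda)(x_s)=o\big(w(x_s)^2\big).
$$
If $p\in\Par$, the first relation contradicts Lemma \ref{lem_parabolic}. Suppose $p\notin\Par$. By \eqref{eqn_squeeze} and \ref{T2}, there is $\epsilon>0$ such that $h-u_\lambda\geq\epsilon|w|$ on the thick part. Since $w(x_s)\to0$, the second relation contradicts \ref{T1}.

So Proposition \ref{prop_foliation} applies. It gives \ref{main3}, with $\Sigma_k=L_{u_\lambda}(\Omega)$ for $\lambda=k^{-1/3}$. These surfaces are invariant by \eqref{eqn_L}, and $K=-3\log T$ is convex because $T$ is positive and concave.

By \eqref{eqn_L} again, $\Phi$ conjugates the action of $\Gamma$ on the first factor of $\Omega\times(0,\infty)$ to the action of $\Gamma_\tau$ on $D$. The latter is therefore free and properly discontinuous, and $\Phi^{-1}$ induces a homeomorphism $D/\Gamma_\tau\to S\times(0,\infty)$. Replacing the coordinate $\lambda$ by $-3\log\lambda$ gives \ref{main4}.
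\end{proof}

\begin{remark*}
In \cite{NS23}, the theorem is also stated in a dual form, for functions on $\Omega$ and $\pa\Omega$. That form follows from the above together with three observations.

First, a lower semicontinuous $\psi\not\equiv+\infty$ on $\pa\Omega$ is the restriction of the support function of $D(\psi)$. Indeed, given $p\in\pa\Omega$, strict convexity provides an affine function $\ell\geq0$ on $\Ob$ vanishing only at $p$, and $c-M\ell\in D(\psi)$ for any $c<\psi(p)$ and large $M$. So if $\psi$ is equivariant, then $\tau$ is admissible and $\psi$ is some $\phi_\mu$.

Second, $|\D u_\lambda|\to\infty$ at $\pa\Omega$. Otherwise, as $u_\lambda$ is bounded, some sequence $L_{u_\lambda}(x_i)$ with $x_i\to p\in\pa\Omega$ would converge, and its limit would touch $u_\lambda$ from below at $p$.

Third, $t\mapsto u_{e^{-t/2}}(x)$ is concave and increases strictly from $-\infty$ to $h(x)$, by Proposition \ref{prop_solve}.
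\end{remark*}

\begin{thebibliography}{BBZ11}
\bibitem[Abl25]{Abl25} A.~Ablondi, \emph{Affine deformations of divisible convex cones and affine spacetimes}, arXiv:2506.12172.
\bibitem[Abl26]{Abl26} A.~Ablondi, \emph{An affine invariant Minkowski problem}, arXiv:2605.03791.
\bibitem[BBZ11]{BBZ} T.~Barbot, F.~B\'eguin and A.~Zeghib, \emph{Prescribing Gauss curvature of surfaces in 3-dimensional spacetimes: application to the Minkowski problem in the Minkowski space}, Ann. Inst. Fourier \textbf{61} (2011).
\bibitem[Ben04]{Benoist} Y.~Benoist, \emph{Convexes divisibles I}, in Algebraic groups and arithmetic, Tata Inst. Fund. Res., 2004.
\bibitem[BH13]{BH} Y.~Benoist and D.~Hulin, \emph{Cubic differentials and finite volume convex projective surfaces}, Geom. Topol. \textbf{17} (2013).
\bibitem[BS17]{BS} F.~Bonsante and A.~Seppi, \emph{Spacelike convex surfaces with prescribed curvature in $(2+1)$-Minkowski space}, Adv. Math. \textbf{304} (2017).
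\bibitem[BSS19]{BSS} F.~Bonsante, A.~Seppi and P.~Smillie, \emph{Entire surfaces of constant curvature in Minkowski 3-space}, Math. Ann. \textbf{374} (2019); arXiv:1805.08024.
\bibitem[Bru17]{Brunswic} L.~Brunswic, \emph{Surfaces de Cauchy poly\'edrales des espaces-temps plats singuliers}, Ph.D. thesis, Universit\'e d'Avignon, 2017.
\bibitem[CY77]{CY77} S.-Y.~Cheng and S.-T.~Yau, \emph{On the regularity of the Monge--Amp\`ere equation $\det(\partial^2u/\partial x_i\partial x_j)=F(x,u)$}, Comm. Pure Appl. Math. \textbf{30} (1977).
\bibitem[CY86]{CY86} S.-Y.~Cheng and S.-T.~Yau, \emph{Complete affine hypersurfaces. I. The completeness of affine metrics}, Comm. Pure Appl. Math. \textbf{39} (1986).
\bibitem[Cho]{Choi} S.~Choi, \emph{Real projective orbifolds with ends and their deformation theory}, book manuscript.
\bibitem[CLT15]{CLT} D.~Cooper, D.~Long and S.~Tillmann, \emph{On convex projective manifolds and cusps}, Adv. Math. \textbf{277} (2015).
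\bibitem[Fig17]{Fig} A.~Figalli, \emph{The Monge--Amp\`ere equation and its applications}, European Mathematical Society, 2017.
\bibitem[Gut01]{Gut} C.~Guti\'errez, \emph{The Monge--Amp\`ere equation}, Birkh\"auser, 2001.
\bibitem[Lab07]{Labourie} F.~Labourie, \emph{Flat projective structures on surfaces and cubic holomorphic differentials}, Pure Appl. Math. Q. \textbf{3} (2007).
\bibitem[LSC97]{LSC} A.-M.~Li, U.~Simon and B.~Chen, \emph{A two-step Monge--Amp\`ere procedure for solving a fourth order PDE for affine hypersurfaces with constant curvature}, J. Reine Angew. Math. \textbf{487} (1997).
\bibitem[Lof08]{Loftin} J.~Loftin, \emph{Survey on affine spheres}, arXiv:0809.1186.
\bibitem[Mar12]{Marquis} L.~Marquis, \emph{Surface projective convexe de volume fini}, Ann. Inst. Fourier \textbf{62} (2012); arXiv:0902.3143.
\bibitem[Mes07]{Mess} G.~Mess, \emph{Lorentz spacetimes of constant curvature}, Geom. Dedicata \textbf{126} (2007).
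\bibitem[Nie26]{Nie} X.~Nie, \emph{(In)finiteness of slopes for Monge--Amp\`ere equations at flat boundary pieces}, arXiv:2610.12165.
\bibitem[NS22]{NS22} X.~Nie and A.~Seppi, \emph{Regular domains and surfaces of constant Gaussian curvature in three-dimensional affine space}, Anal. PDE \textbf{15} (2022); arXiv:1903.08139.
\bibitem[NS23]{NS23} X.~Nie and A.~Seppi, \emph{Affine deformations of quasi-divisible convex cones}, Proc. Lond. Math. Soc. \textbf{127} (2023); arXiv:2009.12311. Our references are to the preprint.
\bibitem[NoS94]{NoSa} K.~Nomizu and T.~Sasaki, \emph{Affine differential geometry}, Cambridge University Press, 1994.
\bibitem[Roc70]{Rock} R.~T.~Rockafellar, \emph{Convex analysis}, Princeton University Press, 1970.
\end{thebibliography}

\end{document}
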